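\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\Nbar}{\overline N}
\newcommand{\talpha}{\widetilde\alpha}
\newcommand{\tA}{\widetilde A}
\newcommand{\tr}{\widetilde r}
\newcommand{\tx}{\widetilde x}

\begin{document}

\title{Diffusive-dispersive traveling waves for nonconvex fluxes.\\
A classification by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar conservation laws with linear diffusion and dispersion, for fluxes with any finite number of inflection points. Laforest and LeFloch recently classified the traveling waves issuing from a given state, as a function of the diffusion-dispersion ratio, in both elementary and nested bowtie configurations. We give a short, self-contained proof of their classification. It rests on one integer, the number of times the profile crosses the lowest saddles of a bubble. A comparison of speeds shows that this number is monotone in the ratio, and the energy identity shows that it jumps by one at each saddle connection and nowhere else. No analysis of the passage near a saddle and no Melnikov integral is needed. The argument also shows that the critical ratios can accumulate only at zero, and that a saddle is reached with a given number of oscillations for at most one ratio.
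\end{abstract}

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

This paper is concerned with the traveling waves of the regularized conservation law
\begin{equation}\label{eq:pde}
 u^\epsilon_t+f(u^\epsilon)_x=\epsilon\alpha\,u^\epsilon_{xx}+\epsilon^2u^\epsilon_{xxx},
\end{equation}
in which the flux $f:\RR\to\RR$ is nonconvex and $\alpha>0$ is the diffusion-dispersion ratio. As $\epsilon\to0$, such waves converge to shocks of $u_t+f(u)_x=0$. Those that join two saddles of the profile equation yield undercompressive shocks, which are the subject of the theory of kinetic relations \cite{LeFloch}. We fix the left-hand state and the speed, and ask how the right-hand state depends on $\alpha$.

The cubic flux was treated by Jacobs, McKinney, and Shearer \cite{JMS}, and fluxes with one inflection point by Bedjaoui and LeFloch \cite{BL}. For van der Waals fluids, Bedjaoui, Chalons, Coquel, and LeFloch \cite{BCCL} found a sequence of ratios giving non-monotone saddle connections. Laforest and LeFloch \cite{LL} then allowed any number of inflection points. They organized the phase plane into nested \emph{bubbles} and classified the profiles in an elementary bowtie \cite[Theorem 5.4]{LL} and in an arbitrary nested configuration \cite[Theorem 5.10]{LL}. Their proof combines a signed variation formula of Melnikov type with an estimate of the passage near a saddle. The elementary case is then obtained by continuation, and the nested case by following the lifted phases of all the separatrices on an energy oval. We know of no other proof.

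In the present article both theorems are derived from two inequalities. Fix a bubble, and let $N(\alpha)$ be the number of times the profile crosses one of the lowest saddles of that bubble. Put $\Nbar=N+1$ if the profile converges to one of these saddles, and $\Nbar=N$ otherwise. For ratios at which the profile enters the bubble, we show that
\[
 N(\alpha)\geq\Nbar(\talpha)\quad\text{if }\alpha<\talpha,
 \qquad\qquad
 N(\beta)\leq N(\alpha)\leq\Nbar(\alpha)\leq\Nbar(\beta)\quad\text{if $\alpha$ is near $\beta$}.
\]
The first holds because a less damped profile is faster on every swing. The second holds because each additional crossing costs a fixed amount of energy. Together they make $N$ a decreasing staircase with unit steps, located exactly at the saddle connections, and this is the classification. The index attached to a connection in \cite{LL} is the value of $N$.

Several ingredients are borrowed. The hierarchy of bubbles, the index, and the two bounds on the energy lost during a swing come from \cite{LL}. Comparing two trajectories along one monotone arc is classical: it belongs to the theory of rotated vector fields \cite{Duff}, and it appears in \cite{BL,BCCL,LL}. The idea of shooting with a number of zeros that can rise by at most one near a connecting orbit is familiar from radial elliptic problems; see McLeod, Troy, and Weissler \cite{MTW}. Our contribution is to carry the comparison through all the turns of a profile, using the nesting of its arcs, and to show that the resulting monotone count replaces the phase-plane analysis of \cite{LL}. No result of these papers is used in the proofs.

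The paper is organized as follows. Section~\ref{sec:2} sets up the profile equation and the bubbles. Section~\ref{sec:3} establishes the two inequalities and the transversality of saddle connections. The classification theorems are stated and proved in Section~\ref{sec:4}, and Section~\ref{sec:5} contains some final comments.

\section{Traveling waves and bubbles}
\label{sec:2}

\subsection{The profile equation}

Fix a left-hand state $u_0$ and a speed $a$. A solution of \eqref{eq:pde} that depends only on $y=(x-at)/\epsilon$ and starts from $u_0$ satisfies, after one integration,
\begin{equation}\label{eq:ode}
 u_y=v,\qquad v_y=-\alpha v+G'(u),\qquad
 G(u):=\int_{u_0}^u\big(f(z)-f(u_0)-a(z-u_0)\big)\,dz.
\end{equation}
Along solutions, the energy $H:=v^2/2-G(u)$ obeys
\begin{equation}\label{eq:energy}
 H_y=-\alpha v^2 .
\end{equation}
The following assumption is in force throughout.

\medskip\noindent
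\textbf{Standing assumption.} {\it The flux is of class $C^2$ and $a<f'(u_0)$, so that $G>0$ just to the left of $u_0$. The function $G$ has a zero below $u_0$, the largest of which is denoted by $u^*$. The zeros of $G'$ in $[u^*,u_0]$ are simple.}
\medskip

This covers the setting of \cite{LL}. There one assumes that the entropy dissipation for the quadratic entropy has a root $\varphi<u_0$ (Maxwell's equal area rule). One also assumes that $f'\neq a$ at the equilibria and that $a_0<a<f'(u_0)$, where $a_0$ is the Rankine--Hugoniot speed between $u_0$ and $\varphi$. The first condition reads $\int_{u_0}^{\varphi}z\,(f'(z)-a_0)\,dz=0$. Integrating by parts, we see that the potential $G$ associated with the speed $a_0$ vanishes at $\varphi$. For the speed $a$ we therefore have $G(\varphi)=-(a-a_0)(\varphi-u_0)^2/2<0$, and $u^*$ exists.

We identify an equilibrium $(p,0)$ of \eqref{eq:ode} with $p$. The equilibria in $(u^*,u_0]$ are
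\[
 u_{K+1}<u_K<\dots<u_1<u_0,\qquad K\text{ even}.
\]
Those of even index are strict local minima of $G$ and are \emph{saddles}. Those of odd index are strict local maxima of $G$ and are \emph{sinks}.

Besides the differentiable dependence of solutions on data and parameters, we use the stable manifold theorem with a parameter \cite[Chapter 9]{Teschl} in the following form.

\medskip\noindent
\textbf{(SM)} {\it Near a saddle $p$, and for $\alpha$ near a given positive value, the unstable and stable manifolds of $p$ are graphs $v=\psi^+(u,\alpha)$ and $v=\psi^-(u,\alpha)$. The functions $\psi^\pm$ are $C^1$ in $(u,\alpha)$, with $\psi^\pm(p,\alpha)=0$ and $\pm\partial_u\psi^\pm>0$. A solution tending to $p$ as $y\to+\infty$ eventually lies on the graph of $\psi^-$.}
\medskip

By \emph{the profile} we mean the branch of the unstable manifold of $u_0$ that leaves with $u<u_0$ and $v<0$; it is called $C^3_{0,\alpha}$ in \cite{LL}. Locally in $\alpha$, we fix the origin of $y$ by $u(0)=u_0-\delta$ with $\delta>0$ small. Then $v<0$ for $y\leq0$, and $(u,v)$ is a $C^1$ function of $(y,\alpha)$.

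\begin{lemma}\label{lem:limit}
For each $\alpha>0$, the profile is defined for all $y$, stays in $(u^*,u_0)$, and converges as $y\to+\infty$ to an equilibrium $\ell(\alpha)\in(u^*,u_0)$. The zeros of $v$ are simple, and $H$ decreases strictly from $0$ to $-G(\ell(\alpha))$.
\end{lemma}

\begin{proof}
A nonconstant solution never meets an equilibrium, so $v_y=G'(u)\neq0$ at each zero of $v$. By \eqref{eq:energy}, $H$ decreases strictly from $H(-\infty)=0$. Hence $G(u)>v^2/2$, so $u$ cannot reach $u^*$ or $u_0$, $v$ is bounded, and the solution is global.

We conclude by LaSalle's argument. The $\omega$-limit set is nonempty, compact, connected, and invariant, and $H$ is constant on it. Thus $v=0$ on this set, which therefore consists of equilibria and is a single point $\ell$. Finally $G(\ell)=-H(+\infty)>0$, so $\ell\in(u^*,u_0)$.
\end{proof}

\subsection{The hierarchy of bubbles}

\begin{definition}
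Let $g\geq0$ and let $J$ be a component of $\{u\in(u^*,u_0):G(u)>g\}$. The \textbf{bubble} with \textbf{base} $J$ is the open set $B=\{(u,v):u\in J,\ H(u,v)<-g\}$. The \textbf{outer bubble} corresponds to $g=0$ and $J=(u^*,u_0)$.
\end{definition}

The profile enters $B$ if and only if $\ell(\alpha)\in J$. Indeed, $B$ is a neighborhood of every equilibrium in $J$. Conversely, once the profile is in $B$, the lower bound $G(u)\geq-H>g$ only improves, which keeps $u$ and its limit in $J$.

\begin{lemma}\label{lem:bubble}
If $J$ contains no saddle, it contains exactly one equilibrium, which is a sink. Otherwise, let $h$ be the least value of $G$ at the saddles in $J$, and let $p_1>\dots>p_m$ be the saddles in $J$ where this value is attained. Then:
\begin{itemize}
\item the set $C:=\{u\in J:G(u)\geq h\}$ is a compact interval, and its interior contains all the equilibria in $J$;
\item the points $p_i$ cut the interior of $C$ into $m+1$ open intervals $W_0,\dots,W_m$, numbered from right to left, and these are the components of $\{u\in J:G(u)>h\}$.
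\end{itemize}
\end{lemma}

\begin{proof}
We have $G>g$ in $J$ and $G=g$ at its ends. The equilibria in $J$ thus alternate, and the two extreme ones $e_-\leq e_+$ are sinks. They coincide if there is no saddle. Otherwise the minimum of $G$ over $[e_-,e_+]$ can be attained only at saddles, so $G\geq h$ on this interval, with equality exactly at the $p_i$. From $e_-$ and $e_+$ to the ends of $J$, the function $G$ falls strictly from a value above $h$ to $g<h$.
\end{proof}

We call $p_1,\dots,p_m$ the \emph{lowest saddles} of $B$. The bubbles $B_0,\dots,B_m$ with bases $W_0,\dots,W_m$ are the \emph{children} of $B$, and each contains fewer saddles than $B$. Their boundaries lie on the level $H=-h$ and form what \cite{LL} calls a bowtie. In the notation of that paper, $B_m$ is of type $R$, $B_0$ is of type $L$, and the other children are of type $D$. The outer bubble contains only an \emph{elementary bowtie} when $K\geq2$ and $G(u_2)=G(u_4)=\dots=G(u_K)$.

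\section{Profiles as the diffusion-dispersion ratio varies}
\label{sec:3}

\subsection{Comparison of monotone arcs}

Let $y_1<y_2<\cdots$ be the zeros of $v$ along the profile; there may be none, finitely many, or infinitely many. Set $y_0=-\infty$, $x_0=u_0$, and $x_n=u(y_n)$. If there are exactly $n$ zeros, the profile is said to have $n$ \emph{oscillations}, and we set $y_{n+1}=+\infty$ and $x_{n+1}=\ell$. In all cases
\begin{equation}\label{eq:turn}
 G(x_n)=-H(y_n).
\end{equation}
The \emph{arc} $A_n$ is the open interval with endpoints $x_n$ and $x_{n+1}$. The profile runs through it from $x_n$ to $x_{n+1}$, leftward if $n$ is even and rightward if $n$ is odd.

\begin{lemma}[nesting lemma]\label{lem:nest}
If $A_n$ is not the last arc, then it contains $\ell$ and all the later arcs, together with their final points.
\end{lemma}

\begin{proof}
For $y>y_k$, including $y=+\infty$, we have $G(u(y))\geq-H(y)>G(x_k)$. So the profile never returns to $x_k$, even in the limit. It leaves $x_n$ toward $x_{n+1}$, and then leaves $x_{n+1}$ toward $x_n$. Hence $u(y)\in A_n$ for $y_{n+1}<y\leq+\infty$.
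\end{proof}

On $A_n$ we use the coordinate $s=(-1)^{n+1}u$, which increases in the direction of motion. The speed $r=|v|$ is a function of $s$, continuous on the closure of $A_n$, positive inside, and zero at both ends. By \eqref{eq:energy},
\begin{equation}\label{eq:speed}
 H_s=-\alpha r,\qquad\text{that is,}\qquad r\,r_s=G_s-\alpha r .
\end{equation}
When two ratios $\alpha<\talpha$ are compared, a tilde marks the objects associated with $\talpha$.

\begin{lemma}[comparison lemma]\label{lem:compare}
Let $\alpha<\talpha$, and suppose that $A_n$ and $\tA_n$ intersect. Then $\tA_n\subset A_n$, and $r>\tr$ on $\tA_n$. If in addition $\tA_n$ ends at a saddle $p$, then $p\in A_n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, and first check that $A_n$ starts at or before the starting point of $\tA_n$. For $n=0$, both start at $u_0$. For $n\geq1$, the arcs $A_{n-1}$ and $\tA_{n-1}$ intersect by Lemma~\ref{lem:nest}. Thus $\tA_{n-1}\subset A_{n-1}$, and $A_{n-1}$ ends at or beyond the end of $\tA_{n-1}$. Since the direction then reverses, this is the claim.

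In the coordinate $s$ we can therefore write $A_n\cap\tA_n=(s_1,s_2)$, where $s_1$ is the starting point of $\tA_n$. The function $d=r^2-\tr^{\,2}$ satisfies $d(s_1)\geq0$ and, by \eqref{eq:speed},
\[
 d_s=2(\talpha\,\tr-\alpha r)>0\qquad\text{at every point of $(s_1,s_2)$ where }d\leq0.
\]
If $d(s)\leq0$ for some $s\in(s_1,s_2)$, then $d$ would have a negative minimum in the interior of $[s_1,s]$, where $d_s=0$. This is impossible, so $r>\tr$ on $(s_1,s_2)$. One of the two speeds vanishes at $s_2$, and hence $\tr(s_2)=0$. Thus $s_2$ is the end of $\tA_n$, and $\tA_n\subset A_n$.

If this end is a saddle $p$, then $G_s<0$ just before $p$, and there
\[
 (r-\tr)_s=\talpha-\alpha+G_s\Big(\frac1r-\frac1{\tr}\Big)>0 .
\]
A positive increasing function cannot tend to zero. So $r>0$ at $p$, which means that $p\in A_n$.
\end{proof}

\subsection{The crossing number}

Fix a bubble $B$ containing a saddle, and keep the notation of Lemma~\ref{lem:bubble}. Set
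\[
 S:=\min_{0\leq i\leq m}\int_{W_i}\sqrt{2(G(u)-h)}\,du>0 .
\]

\begin{definition}
The pair $(n,i)$, with $n\geq0$ and $1\leq i\leq m$, is \textbf{crossed} if $p_i\in A_n$. It is \textbf{reached} if it is crossed or if $A_n$ ends at $p_i$. We write $N(\alpha)$ for the number of pairs crossed and $\Nbar(\alpha)$ for the number of pairs reached. The \textbf{index} of a pair is
\begin{equation}\label{eq:index}
 j(n,i):=\begin{cases} mn+i-1,& n\text{ even},\\ m(n+1)-i,& n\text{ odd}.\end{cases}
\end{equation}
\end{definition}

Only a last arc can end at an equilibrium. Hence $\Nbar=N+1$ if $\ell$ is one of the $p_i$, and $\Nbar=N$ otherwise. The index numbers, starting from $0$, the terms of the sequence $p_1,\dots,p_m,p_m,\dots,p_1,p_1,\dots$

\begin{lemma}\label{lem:order}
Let $\alpha>0$, and suppose that $(n,i)$ is reached.
\begin{itemize}
\item[(i)] The arcs $A_0,\dots,A_{n-1}$ contain $C$, and exactly $j(n,i)$ pairs are reached before $(n,i)$.
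\item[(ii)] Between the preceding pair reached (or $y=-\infty$, if there is none) and $(n,i)$, the energy drops by at least $\alpha S$. When $(n,i)$ is reached, $H\geq-h$.
\end{itemize}
In particular $N$ is finite, and
\begin{equation}\label{eq:upper}
 \alpha\,S\,\Nbar(\alpha)\leq h .
\end{equation}
\end{lemma}

\begin{proof}
When $(n,i)$ is reached we have $H\geq-G(p_i)=-h$, and so $H>-h$ at all earlier times. By \eqref{eq:turn}, the points $x_0,\dots,x_n$ satisfy $G<h$ and lie outside $C$. For $k<n$, the arc $A_k$ contains $p_i$ by Lemma~\ref{lem:nest}, and its ends are outside the interval $C$; hence it contains $C$. The profile therefore makes $n$ full sweeps of $C$, with $m$ crossings each. It then enters $C$ again, from the right if $n$ is even and from the left if $n$ is odd. This proves (i).

It follows that, since the preceding pair, the profile has run through the whole of some $W_k$. This is the interval between two neighboring points $p_{k+1}$ and $p_k$, or it is $W_0$ or $W_m$ if $(n,i)$ is the first pair on its arc. During this passage $r^2=2(G+H)>2(G-h)$, so by \eqref{eq:speed} the energy drops by at least $\alpha S$. Summing over the pairs reached gives \eqref{eq:upper}.
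\end{proof}

The next statement is the core of the proof.

\begin{proposition}\label{prop:count}
The crossing numbers have the following properties.
\begin{itemize}
\item[(a)] If $\ell(\alpha)\in J$ and $\alpha<\talpha$, then $N(\alpha)\geq\Nbar(\talpha)$.
\item[(b)] If $\ell(\beta)\in J$, then $N(\beta)\leq N(\alpha)\leq\Nbar(\alpha)\leq\Nbar(\beta)$ for all $\alpha$ close enough to $\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $(n,i)$ be reached for $\talpha$. We show that it is crossed for $\alpha$. By Lemma~\ref{lem:compare}, it suffices to prove that $A_k$ exists and meets $\tA_k$ for $0\leq k\leq n$. This is clear for $k=0$. Let $1\leq k\leq n$, and assume it for $k-1$. Lemmas~\ref{lem:bubble}, \ref{lem:order}(i), and~\ref{lem:compare} give
\[
 \ell(\alpha)\in C\subset\tA_{k-1}\subset A_{k-1}.
\]
So $A_{k-1}$ does not end at $\ell(\alpha)$, and $A_k$ exists. The same inclusions show that $x_k$ and $\tx_k$ lie on the same side of $\ell(\alpha)$, with $x_k$ at least as far away. By Lemma~\ref{lem:nest}, $A_k$ extends from $x_k$ at least as far as $\ell(\alpha)$. It therefore contains the open interval between $\tx_k$ and $\ell(\alpha)$, which includes the beginning of $\tA_k$.

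(b) Put $\kappa=\Nbar(\beta)-N(\beta)$. For the ratio $\beta$, the limit of $H$ equals $-h$ if $\kappa=1$, and is below $-h$ if $\kappa=0$, by Lemma~\ref{lem:bubble}. We can thus choose a time $T>0$, later than all crossings, such that
\begin{equation}\label{eq:late}
 H(T)<-h+\kappa\,\alpha S
\end{equation}
holds for $\alpha=\beta$. By continuity, \eqref{eq:late} holds for all $\alpha$ near $\beta$. Since $v\neq0$ at each crossing, these nearby profiles also make exactly $N(\beta)$ crossings up to time $T$. By Lemma~\ref{lem:order}(ii), reaching one pair after $T$ requires $H(T)>-h$, and reaching two requires $H(T)>-h+\alpha S$. So at most $\kappa$ pairs are reached after $T$.
\end{proof}

\subsection{Transversality of saddle connections}

Suppose that $\ell(\beta)=p$ is a saddle. By (SM), $v\neq0$ for large $y$, so the profile has a finite number $n$ of oscillations. For $\alpha$ near $\beta$, let $r^+(s,\alpha)$ be the speed on the $n$-th arc of the profile. Let $r^-(s,\alpha)$ be the speed on the branch of the stable manifold of $p$ along which the connection arrives. Both solve \eqref{eq:speed}. By (SM) and the simplicity of the zeros of $v$, both are defined and $C^1$ near $(s,\beta)$ for each $s$ in the last arc $A_n$ of the connection. For $\alpha=\beta$ they equal the speed $r$ of the connection.

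The \emph{shooting function} at a section $\sigma\in A_n$ is the difference of the two velocities,
\[
 \Delta(\alpha)=(-1)^{n+1}\big(r^+(\sigma,\alpha)-r^-(\sigma,\alpha)\big).
\]
It vanishes at $\beta$.

\begin{lemma}\label{lem:simple}
For every section $\sigma\in A_n$, one has $\Delta'(\beta)\neq0$.
\end{lemma}

\begin{proof}
Differentiating $r_s=G_s/r-\alpha$, we see that $\rho^\pm:=\partial_\alpha r^\pm(\cdot,\beta)$ both solve the linear equation
\[
 \rho_s=-1-G_s\,\rho/r^2\qquad\text{on }A_n .
\]
If $\Delta'(\beta)=0$, they agree at $\sigma$ and hence are one function $\rho$. Lemma~\ref{lem:compare} gives $\rho=\rho^+\leq0$. By (SM), $\rho=\rho^-$ tends to $0$ at $p$. But $G_s<0$ just before $p$, so $\rho_s\leq-1$ there. A nonpositive, strictly decreasing function cannot tend to $0$.
\end{proof}

\section{The classification}
\label{sec:4}

We now state Theorems 5.4 and 5.10 of \cite{LL} under the standing assumption, beginning with the elementary case. The lower bound in \eqref{eq:rate} and the statements concerning all of $(0,\infty)$ in the third part of Theorem~\ref{thm:nested} are additions to those theorems.

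\begin{theorem}[elementary bowtie]\label{thm:elementary}
Suppose that the outer bubble contains only an elementary bowtie. For each $n\geq0$ and each $k\in\{2,4,\dots,K\}$, there is exactly one ratio $\alpha_n(k)>0$ for which the profile converges to $u_k$ with $n$ oscillations. These ratios decrease strictly in the order
\[
 \alpha_0(2),\dots,\alpha_0(K),\ \alpha_1(K),\dots,\alpha_1(2),\ \alpha_2(2),\dots,\alpha_2(K),\ \dots
\]
For all other ratios the limit is a sink, determined as follows.
\begin{enumerate}
\item $\ell(\alpha)=u_1$ for $\alpha>\alpha_0(2)$, and for $\alpha_{n+1}(2)<\alpha<\alpha_n(2)$ with $n$ odd.
\item $\ell(\alpha)=u_{K+1}$ for $\alpha_{n+1}(K)<\alpha<\alpha_n(K)$ with $n$ even.
\item $\ell(\alpha)=u_{k+1}$ for $\alpha$ strictly between $\alpha_n(k)$ and $\alpha_n(k+2)$, where $2\leq k\leq K-2$.
\end{enumerate}
Moreover $\alpha_n(k)\to0$ as $n\to\infty$. More precisely, with $M:=(u_0-u^*)\max_{[u^*,u_0]}\sqrt{2G}$ and with $h$ and $S$ associated with the outer bubble,
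\begin{equation}\label{eq:rate}
 \frac{h}{(n+1)M}\leq\alpha_n(k)\leq\frac{h}{(n+1)S}.
\end{equation}
\end{theorem}

\begin{theorem}[nested bowties]\label{thm:nested}
Let $B$ be a bubble, and let $I\subset(0,\infty)$ be an open interval such that the profile enters $B$ for each $\alpha\in I$. If $B$ contains no saddle, all these profiles converge to its only sink. Otherwise, call $\beta\in I$ \emph{critical with index $j(n,i)$} if its profile converges to the lowest saddle $p_i$ with $n$ oscillations. Then the following hold.
\begin{enumerate}
\item The critical ratios are locally finite in $I$. Each index $j$ belongs to at most one of them, denoted by $\beta_j$. The indices that occur form an interval of nonnegative integers, which may be empty or infinite, and $\beta_k<\beta_j$ whenever $j<k$.

\item The components of the complement of the critical ratios in $I$ are the intervals $(\beta_{j+1},\beta_j)$ and the end intervals cut off by $I$. On each component, all the profiles enter the same child of $B$. For $n$ even, this child is $B_{i-1}$ just above $\beta_{j(n,i)}$ and $B_i$ just below; for $n$ odd, the two are exchanged.

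Thus, between consecutive arrivals at distinct saddles, the child is the bubble of type $D$ separating them. From an even to an odd arrival at $p_m$ it is the bubble of type $R$, and from an odd to an even arrival at $p_1$ it is the bubble of type $L$.

\item Apply the same classification to each component and its child, and repeat. After finitely many steps, every $\alpha\in I$ is either critical or lies in an interval whose profiles enter a bubble without saddles and converge to its sink.

The set $\Sigma_B$ of all $\alpha\in I$ for which $\ell(\alpha)$ is a saddle has no accumulation point in $(0,\infty)$. In particular, it is at most countable and closed in $I$. The set $I\setminus\Sigma_B$ is a union of disjoint open intervals, on each of which $\ell$ is a fixed sink.

Every saddle connection has finitely many oscillations and is a simple zero of its shooting function. Its ratio is the only one in $(0,\infty)$ giving the same saddle and the same number of oscillations. A fortiori, it is unique for a given succession of entry intervals and a given terminal index.
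\end{enumerate}
\end{theorem}

We prove the general statement first, since the elementary one follows from it.

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
The case without saddles follows from Lemmas~\ref{lem:limit} and~\ref{lem:bubble}.

\smallskip
1. Let $\beta\in I$. For $\alpha$ close to $\beta$, the two parts of Proposition~\ref{prop:count} combine to give
\begin{equation}\label{eq:jump}
 N(\alpha)=\Nbar(\alpha)=
 \begin{cases} N(\beta),&\alpha>\beta,\\ \Nbar(\beta),&\alpha<\beta.\end{cases}
\end{equation}
A ratio is critical exactly when $\Nbar=N+1$, and its index is then $N$, by Lemma~\ref{lem:order}(i). By \eqref{eq:jump}, every point of $I$ has a punctured neighborhood free of critical ratios, so these are locally finite. Again by \eqref{eq:jump}, $N$ is locally constant away from them, and it passes from $j$ to $j+1$ as $\alpha$ decreases through a critical ratio of index $j$. The critical ratios, read in decreasing order, thus carry consecutive increasing indices.

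\smallskip
2. The description of the components follows from the first part, and $N$ is constant on each of them. On a component, $\ell$ lies in one of the intervals $W_0,\dots,W_m$, by Lemma~\ref{lem:bubble}. If $N=0$, the profile stays to the right of $p_1$, so $\ell\in W_0$. Otherwise its last crossing is the pair $(n,i)$ of index $N-1$. This crossing is leftward if $n$ is even, so that $\ell\in W_i$, and rightward if $n$ is odd, so that $\ell\in W_{i-1}$. The child therefore depends only on $N$. Since $N=j$ just above $\beta_j$ and $N=j+1$ just below, we obtain the stated children.

\smallskip
3. Each component is an open interval on which the profiles enter a bubble with fewer saddles. The procedure can thus be repeated, and it stops after at most $K/2$ steps. It partitions $I$ into $\Sigma_B$ and open intervals on which $\ell$ is a fixed sink.

Now let $p$ be a saddle in $(u^*,u_0)$. Passing repeatedly from the outer bubble to the child that contains $p$, we arrive at a bubble of which $p$ is a lowest saddle $p_i$. We use the quantities $N,\Nbar,h,S$ of that bubble. A connection to $p$ with $n$ oscillations has $N=j(n,i)$ and $\Nbar=j(n,i)+1\geq n+1$. If two ratios $\alpha<\talpha$ gave such connections, Proposition~\ref{prop:count}(a) would yield $j(n,i)\geq j(n,i)+1$. So there is at most one such ratio, and by \eqref{eq:upper} it satisfies
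\begin{equation}\label{eq:small}
 \alpha\leq\frac{h}{(n+1)S}.
\end{equation}
There are finitely many saddles, and each connection has finitely many oscillations by (SM). Hence, for any $\eta>0$, only finitely many ratios $\alpha\geq\eta$ give a saddle connection. The simplicity of the zero is Lemma~\ref{lem:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
We apply Theorem~\ref{thm:nested} to the outer bubble, with $I=(0,\infty)$. By \eqref{eq:upper}, $N=0$ for $\alpha>h/S$. We claim that $N\to\infty$ as $\alpha\to0$.

Since $r^2\leq2G$, the identity \eqref{eq:speed} shows that the energy drops by at most $\alpha M$ on each arc. Let $n\geq1$ and $\alpha nM<h$. By \eqref{eq:turn}, $G(x_k)<h$ for every $k\leq n$ for which $x_k$ is defined. These points lie outside $C$, so none of them is $\ell$. The arcs $A_0,\dots,A_{n-1}$ therefore exist, and none of them is the last. Each contains $\ell$, by Lemma~\ref{lem:nest}, and hence all of $C$. Thus $N\geq mn$, which proves the claim.

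As $\alpha$ decreases, $N$ rises from $0$ to infinity by unit steps, so every index occurs. In an elementary bowtie we have $m=K/2$ and $p_i=u_{2i}$, and the only equilibrium in $W_i$ is the sink $u_{2i+1}$. With $\alpha_n(2i):=\beta_{j(n,i)}$, the existence, uniqueness, and order of these ratios, and assertions 1--3, are the first two parts of Theorem~\ref{thm:nested}. The upper bound in \eqref{eq:rate} is \eqref{eq:small}. The lower bound holds because the connection loses the energy $h$ over $n+1$ arcs.
\end{proof}

\section{Final remarks}
\label{sec:5}

In the last proof, the elementary hypothesis was used only to name the saddles and the sinks. In any configuration with $K\geq2$, each lowest saddle of the outer bubble is therefore the limit of a profile with any prescribed number of oscillations. Together with the third part of Theorem~\ref{thm:nested}, this shows that the ratios giving a saddle connection always form a single sequence decreasing to zero when $K\geq2$.

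The other saddles may be missed, as the numerical examples in \cite{LL} indicate. The proof shows where this possibility arises. The hypothesis $\ell(\alpha)\in J$ in Proposition~\ref{prop:count}(a) is what brings the faster profile back after each turn. Without it, that profile may overshoot a lower saddle and be captured on its far side.

As in \cite{LL}, the results concern the speeds for which $G$ has a zero $u^*<u_0$ confining the profile. We have not considered other speeds, nor the construction of a Riemann solver from these waves.

\end{document}
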